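\documentclass[12pt]{iopart}
\usepackage{braket}
\usepackage{iopams}
\newcommand{\bvec}[1]{{\boldsymbol{#1}}}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\begin{document}

\title{Least entangled states of partially magnetised ensembles of $d$-level fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much entanglement is implied by the singlet fraction $p_s$ and the mean one-body state of spins with any number $d$ of levels. A single state minimises the concurrence, the entanglement of formation and every distance-based measure, and the minima depend only on $p_s$ and the largest population. The singlet bound of Thekkadath, Jiang and Thywissen is the case of concurrence at $d=2$. We also sharpen that case by finding the least concurrence for arbitrary Bloch vectors of the two spins. Finally, we prove an extensive bound on the relative entropy of entanglement of $N$ arbitrarily correlated pairs. It is tight for spin one-half, and tight in an explicit range of $p_s$ for every $d$.
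\end{abstract}

\maketitle

\section{Introduction}

Antiferromagnetic correlations have been measured in lattice Fermi gases with two spin components \cite{Greif}, and more recently with four and six \cite{Ozawa,Taie}. For any number $d$ of components, an s-wave collision between identical fermions needs an antisymmetric spin state. The weight $p_s$ of a pair in the antisymmetric subspace, which we call the singlet fraction for all $d$, is therefore a natural two-body observable. One would like to know how much entanglement it certifies when it is combined with the spin populations.

For $d=2$, Thekkadath, Jiang and Thywissen \cite{TJT} showed that a pair with magnetisation $m$ has concurrence at least
\begin{equation}
\label{eq:C0}
\mathcal{C}_0(p_s,m)=\max\left[p_s-\sqrt{(1-p_s)^2-m^2},\,0\right].
\end{equation}
For $d>2$, exact results are available if the populations are ignored. Twirling then gives a Werner state, which is entangled for $p_s>1/2$ \cite{Werner} and whose entanglement is known \cite{VW,WG,CAF}. The populations do enter the $su(d)$ squeezing inequalities \cite{Vit11,Vit25}, and variance criteria have been turned into lower bounds on entanglement measures \cite{Cramer,Fadel,Mathe}. Optimal bounds from incomplete data can be written as convex optimisation problems \cite{EBA,GRW}, but these seldom have closed solutions. T\'oth and Pitrik \cite{TP} recently studied separable states with prescribed marginals, and found the exact threshold for the Heisenberg coupling of qubits.

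Here we solve the problem for all $d$. Let $\gamma_0$ be the largest eigenvalue of the mean one-body state $\hat\gamma=(\hat\rho^A+\hat\rho^B)/2$, and define
\begin{equation}
\label{eq:m}
m=\max[2\gamma_0-1,\,0],\qquad w_\pm=\frac{1-p_s\pm m}{2}.
\end{equation}
For $d=2$ this $m$ is the usual magnetisation. We find that, among all states with given $p_s$ and $\hat\gamma$,
\begin{equation}
\label{eq:main}
\min E(\hat\rho^{AB})=E\big(\hat\omega(p_s,m)\big),
\end{equation}
where $\hat\omega$ is a mixture of the two-qubit singlet $\ket{s_0}$ and two product states,
\begin{equation}
\label{eq:omega}
\hat\omega(p_s,m)=p_s\proj{s_0}+w_+\proj{\uparrow\uparrow}+w_-\proj{\downarrow\downarrow}.
\end{equation}
Equation~(\ref{eq:main}) holds {\em in every dimension, for every distance-based measure $E$ and for the standard convex roofs} (the two classes are defined in Sec.~\ref{sec:definitions}). In particular, Eq.~(\ref{eq:C0}) is the exact minimum concurrence for any $d$ and any $\hat\gamma$.

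We then strengthen this result in two ways. First, suppose that the populations $n_A$ and $n_B$ of one level are measured separately on the two spins. With $\mu=\max[n_A+n_B-1,0]$ and $a_0=(n_A-n_B)^2/(4p_s)$,
\begin{equation}
\label{eq:stag}
\mathcal{C}\geq|p_s-a_0|-\sqrt{(1-p_s-a_0)^2-\mu^2}.
\end{equation}
This improves on Eq.~(\ref{eq:C0}) even for qubits, for which we also find the exact minimum when the two Bloch vectors are not collinear. Second, for $N$ pairs in an arbitrary joint state, we show that $p_s>(1-m^2)/2$ forces a relative entropy of entanglement proportional to $N$. For qubits we obtain the optimal constant.

\section{Observables and entanglement measures \label{sec:definitions}}

Let $\hat V$ exchange the two spins and let $\hat\Pi_\pm=(\hat I\pm\hat V)/2$, so that $p_s=\Tr[\hat\Pi_-\hat\rho^{AB}]$. Given an orthonormal basis $\ket{0},\dots,\ket{d-1}$, we write $\hat Q=\hat I-\proj{0}$, $n_A=\bra{0}\hat\rho^A\ket{0}$ and $n_B=\bra{0}\hat\rho^B\ket{0}$. The operator
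\begin{equation}
\hat M=\proj{00}-\hat Q\otimes\hat Q
\end{equation}
commutes with $\hat V$ and has mean $n_A+n_B-1$. This mean is $2\gamma_0-1$ when $\ket{0}$ is the leading eigenvector of $\hat\gamma$. Since $\hat M\leq\hat\Pi_+$, every state obeys
\begin{equation}
\label{eq:physical}
0\leq p_s\leq1-m.
\end{equation}
We will see that all data obeying Eq.~(\ref{eq:physical}) occur.

We treat two classes of entanglement measure. A {\em distance-based measure} has the form
\begin{equation}
E(\hat\rho)=\inf_{\hat\sigma\ \mathrm{separable}}D(\hat\rho\|\hat\sigma),
\end{equation}
where $D$ is any function of two finite-dimensional states that cannot increase when the same quantum channel acts on both. Examples are the relative entropy of entanglement $E_R$ \cite{VP}, and the trace and Bures distances to the separable set. The class also contains the generalised robustness \cite{Steiner}, with $D=\min\{\lambda:\hat\rho\leq\lambda\hat\sigma\}-1$, and the entangled weight in the best separable approximation \cite{LS}, with $D=1-\max\{\lambda:\lambda\hat\sigma\leq\hat\rho\}$.

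A {\em roof measure} is the least average, over pure-state decompositions, of a Schur-concave function of the Schmidt probabilities. We require that on states of Schmidt rank at most two this function equals $\varphi(\mathcal{C})$, with $\varphi$ convex, non-decreasing and independent of $d$. Here $\mathcal{C}=(2-2\Tr[(\hat\rho^A)^2])^{1/2}$ is the pure-state concurrence \cite{Rungta}. The concurrence itself, the tangle, the geometric measure and the entanglement of formation are all roof measures. Every two-qubit state has a decomposition whose members all share its concurrence \cite{Wootters}. Together with Jensen's inequality, this gives $E=\varphi(\mathcal{C})$ for all two-qubit states.

For two qubits we use $\ket{s_0}=(\ket{\uparrow\downarrow}-\ket{\downarrow\uparrow})/\sqrt2$ and $\ket{t_0}=(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})/\sqrt2$. Following Ref.~\cite{TJT}, we call a state $\hat\tau$ ``spun'' if it commutes with the total spin along $z$. We denote its populations in $\ket{\uparrow\uparrow}$, $\ket{\downarrow\downarrow}$ and $\ket{t_0}$ by $u_+$, $u_-$ and $a$, and put $z=\bra{\uparrow\downarrow}\hat\tau\ket{\downarrow\uparrow}$. Then $2\,\mathrm{Re}\,z=a-p_s$, and Wootters' formula \cite{Wootters} reads
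\begin{equation}
\label{eq:spunC}
\mathcal{C}(\hat\tau)=\max\left[2|z|-2\sqrt{u_+u_-},\,0\right].
\end{equation}
In particular $\hat\omega(p_s,m)$ has concurrence $\mathcal{C}_0(p_s,m)$, and is separable exactly when $p_s\leq(1-m^2)/2$.

\section{Unentangled $d$-level spins \label{sec:unentangled}}

Our main tool is a channel $\Lambda$ from two $d$-level spins to two qubits. Its Kraus operators are
\begin{equation}
\label{eq:kraus}
\fl\qquad
\ket{\uparrow\uparrow}\bra{00},\qquad
\ket{\uparrow\downarrow}\bra{0j}+\ket{\downarrow\uparrow}\bra{j0},\qquad
\ket{\downarrow\downarrow}\bra{\chi_+},\qquad
\ket{s_0}\bra{\chi_-},
\end{equation}
where $j=1,\dots,d-1$, and $\chi_+$ and $\chi_-$ run over orthonormal bases of the symmetric and antisymmetric parts of the range of $\hat Q\otimes\hat Q$. The output is always spun. Each Kraus operator intertwines the exchange operators of input and output, so $\Lambda$ preserves $p_s$. The output also satisfies
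\begin{eqnarray}
\bra{\uparrow\downarrow}\Lambda(\hat\rho)\ket{\uparrow\downarrow}-\bra{\downarrow\uparrow}\Lambda(\hat\rho)\ket{\downarrow\uparrow}=n_A-n_B, \label{eq:keepdelta}\\
u_+-u_-=\langle\hat M\rangle+\langle\hat\Pi_-(\hat Q\otimes\hat Q)\rangle\geq n_A+n_B-1. \label{eq:keepm}
\end{eqnarray}

The channel is not local, and it can create entanglement: it sends $\ket{12}$ to an equal mixture of $\ket{s_0}$ and $\ket{\downarrow\downarrow}$. We now show that this can happen only when the output has negative magnetisation. Define
\begin{equation}
\label{eq:g}
g(u_+,u_-)=\inf_{0<\theta\leq1}\left(\theta u_++\frac{u_-}{\theta}\right)
=\left\{\begin{array}{ll}2\sqrt{u_+u_-},&u_+\geq u_-,\\ u_++u_-,&u_+\leq u_-.\end{array}\right.
\end{equation}
As an infimum of linear functions, $g$ is concave. We claim that for every separable input, the output of $\Lambda$ obeys
\begin{equation}
\label{eq:key}
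2|z|\leq g(u_+,u_-).
\end{equation}

By concavity it is enough to consider a product $\ket{\alpha}\otimes\ket{\beta}$. Write $\ket{\alpha}=\alpha_0\ket{0}+\ket{\alpha'}$ with $\ket{\alpha'}=\hat Q\ket{\alpha}$, do the same for $\ket\beta$, and let $k=|\braket{\alpha'|\beta'}|$. Then
\begin{equation}
u_+=|\alpha_0\beta_0|^2,\qquad u_-=\case{1}{2}\left(\|\alpha'\|^2\|\beta'\|^2+k^2\right).
\end{equation}
The antisymmetric part of $\ket{\alpha'}\otimes\ket{\beta'}$ has weight $u_--k^2\geq0$. The second and fourth groups of Kraus operators give
\begin{equation}
z=\alpha_0\beta_0^*\braket{\alpha'|\beta'}-\case{1}{2}(u_--k^2).
\end{equation}
Hence for all $0<\theta\leq1$,
\begin{equation}
\fl\qquad
2|z|\leq2k\sqrt{u_+}+(u_--k^2)\leq\left(\theta u_++\frac{k^2}{\theta}\right)+\frac{u_--k^2}{\theta}=\theta u_++\frac{u_-}{\theta},
\end{equation}
which proves Eq.~(\ref{eq:key}).

The separability threshold follows. Since $p_s-a\leq2|z|$ and $a\leq(\theta+1/\theta)a/2$, a separable state has
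\begin{equation}
p_s\leq\frac{1}{2}\left(\frac1\theta+\theta\right)(1-p_s)-\frac{1}{2}\left(\frac1\theta-\theta\right)(u_+-u_-).
\end{equation}
At $\theta=1$ this says $p_s\leq1/2$. If $m>0$, take $\ket0$ to be the leading eigenvector of $\hat\gamma$. By Eq.~(\ref{eq:keepm}) we may replace $u_+-u_-$ by $m$, and minimising over $\theta$ then gives $p_s\leq2\sqrt{w_+w_-}$. In both cases,
\begin{equation}
\label{eq:threshold}
p_s\leq\frac{1-m^2}{2}
\end{equation}
for all separable states, in any dimension.

\section{Least entangled states \label{sec:proof}}

The proof of Eq.~(\ref{eq:main}) has three parts. We reduce the state to a spun two-qubit state, reduce that state to $\hat\omega$, and then construct a state that attains the bound.

First, fix any level $\ket0$ and let $u_\pm$ and $z$ refer to $\Lambda(\hat\rho)$. For $0\leq\eta\leq1$, let $\Theta_\eta$ be the two-qubit channel that measures whether the spins are parallel along $z$ and, if they are, replaces them by $\eta\proj{\uparrow\uparrow}+(1-\eta)\proj{\downarrow\downarrow}$. On a spun state it only redistributes the sum $u_++u_-$. Set
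\begin{equation}
\label{eq:tau}
\hat\tau(\hat\rho)=\Theta_\eta\Lambda(\hat\rho),\qquad\eta=\max\left[\frac{u_+}{u_++u_-},\,\frac12\right],
\end{equation}
with $\eta=1/2$ if $u_++u_-=0$. Thus $\hat\tau=\Lambda(\hat\rho)$ when $u_+\geq u_-$, and otherwise the two populations are made equal. The state $\hat\tau$ has singlet fraction $p_s$, obeys Eq.~(\ref{eq:keepdelta}), and has magnetisation at least $\mu=\max[n_A+n_B-1,0]$ along $z$. By Eqs.~(\ref{eq:spunC}) and (\ref{eq:g}),
\begin{equation}
\label{eq:Ctau}
\mathcal{C}\big(\hat\tau(\hat\rho)\big)=\max\left[2|z|-g(u_+,u_-),\,0\right],
\end{equation}
which is a convex function of $\hat\rho$.

The property we need is that {\em for each separable $\hat\sigma$ there is a channel that sends $\hat\rho$ to $\hat\tau(\hat\rho)$ and sends $\hat\sigma$ to a separable state}. The channel is allowed to depend on both states. Let $u'_\pm$ and $z'$ refer to $\Lambda(\hat\sigma)$. They obey Eq.~(\ref{eq:key}), and in particular $2|z'|\leq u'_++u'_-$. There are three cases.
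\begin{enumerate}
\item If $u_+<u_-$, use $\Theta_{1/2}\Lambda$. The image of $\hat\sigma$ has both populations equal to $(u'_++u'_-)/2$, so it is separable by Eq.~(\ref{eq:spunC}).
\item If $u_+\geq u_-$ and $u'_+\geq u'_-$, use $\Lambda$. Here Eq.~(\ref{eq:key}) says that $\Lambda(\hat\sigma)$ is separable.
\item If $u_+\geq u_-$ and $u'_+<u'_-$, use $(1-\epsilon)\Lambda+\epsilon\,\Theta_\eta\Lambda$. This sends $\hat\rho$ to $\hat\tau$ for every $\epsilon\in[0,1]$. In the image of $\hat\sigma$, the coherence $z'$ and the sum of the two populations do not depend on $\epsilon$. Their difference is negative at $\epsilon=0$ and, since $\eta\geq1/2$, non-negative at $\epsilon=1$. Choose $\epsilon$ so that it vanishes. The image is then separable, as in case (i).
\end{enumerate}

For a distance-based measure, monotonicity of $D$ now gives $D(\hat\rho\|\hat\sigma)\geq E(\hat\tau)$ for each separable $\hat\sigma$. Therefore
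\begin{equation}
\label{eq:reduction}
E(\hat\rho)\geq E\big(\hat\tau(\hat\rho)\big).
\end{equation}

Equation~(\ref{eq:reduction}) also holds for roof measures. To see this, we use the fidelity $F(\hat\rho,\hat\sigma)=(\Tr|\sqrt{\hat\rho}\sqrt{\hat\sigma}|)^2$, which no channel can decrease. For a two-qubit state of concurrence $\mathcal{C}$, its maximum over separable $\hat\sigma$ is known to be \cite{WG,Streltsov}
\begin{equation}
\ell(\mathcal{C})=\case{1}{2}\left(1+\sqrt{1-\mathcal{C}^2}\right).
\end{equation}
Let $\hat\rho$ be pure, with largest Schmidt probability $\lambda_1$. It has fidelity $\lambda_1$ with some product state, so the channel constructed above shows that $\lambda_1\leq\ell$, with $\ell=\ell(\mathcal{C}(\hat\tau))$. The Schmidt probabilities of $\hat\rho$ are then majorised by $(\ell,1-\ell,0,\dots)$, which belong to a pure state of concurrence $\mathcal{C}(\hat\tau)$. Schur concavity gives $E(\hat\rho)\geq\varphi(\mathcal{C}(\hat\tau(\hat\rho)))$. By Eq.~(\ref{eq:Ctau}) the right-hand side is convex in $\hat\rho$, so averaging over a decomposition extends the inequality to mixed states. This is Eq.~(\ref{eq:reduction}).

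Next, take $\ket0$ to be the leading eigenvector of $\hat\gamma$, so that $\hat\tau$ has magnetisation $m'\geq m$. For a roof measure, the two-qubit bound of Ref.~\cite{TJT} gives $\mathcal{C}(\hat\tau)\geq\mathcal{C}_0(p_s,m')\geq\mathcal{C}_0(p_s,m)$. Hence $E(\hat\rho)\geq E(\hat\omega(p_s,m))$.

For a distance-based measure, let $\Xi$ be the channel that measures in the basis $\ket{s_0}$, $\ket{t_0}$, $\ket{\uparrow\uparrow}$, $\ket{\downarrow\downarrow}$ and prepares the state found, except that $\ket{t_0}$ is replaced by an equal mixture of $\ket{\uparrow\uparrow}$ and $\ket{\downarrow\downarrow}$. It sends any two-qubit state with singlet fraction $p_s$ and magnetisation $m_z$ along $z$ to $\hat\omega(p_s,m_z)$. By Eq.~(\ref{eq:threshold}) with $d=2$, it preserves separability. So does flipping both spins with probability $(1-m/m')/2$, which turns $\hat\omega(p_s,m')$ into $\hat\omega(p_s,m)$; no flip is needed if $m'=0$. A channel that preserves separability cannot increase $E$, so again $E(\hat\rho)\geq E(\hat\omega(p_s,m))$.

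Finally, we attain the bound. Let $\hat\gamma=\sum_j\gamma_j\proj{j}$, and let $p_s$ obey Eq.~(\ref{eq:physical}). Start from $\hat\omega(p_s,m)$ and apply the same random embedding $\ket\uparrow\mapsto\ket{i}$, $\ket\downarrow\mapsto\ket{j}$, with $i\neq j$, to both spins. If $\gamma_0\geq1/2$, take $i=0$ and choose $j\geq1$ with probability $\gamma_j/(1-\gamma_0)$, or arbitrarily if $\gamma_0=1$. If $\gamma_0<1/2$, the spectrum of $\hat\gamma$ is majorised by $(\frac12,\frac12,0,\dots)$. It is therefore a mixture of permutations of that vector, and we choose $\{i,j\}$ with the weights of this mixture. In both cases the result has singlet fraction $p_s$, and both its marginals equal $\hat\gamma$. A mixture of local isometries cannot increase a measure in either class, which completes the proof of Eq.~(\ref{eq:main}).

The minima are now explicit. For a roof measure the minimum is $\varphi(\mathcal{C}_0)$. For a distance-based measure, $\Xi$ fixes $\hat\omega$, so the separable state can be taken diagonal, with weights $(p',w'_+,w'_-)$ obeying $p'^2\leq4w'_+w'_-$. Only a classical problem with three outcomes remains. Suppose that Eq.~(\ref{eq:threshold}) is violated. The largest separable part of $\hat\omega$ has weights $(2\sqrt{w_+w_-},w_+,w_-)$, so the least entangled weight is $\mathcal{C}_0$. The separable operator of least trace that dominates $\hat\omega$ has $p'=p_s$, $w'_+=\max[w_+,p_s/2]$ and $w'_-=p_s^2/(4w'_+)$. The least generalised robustness is therefore $2p_s-1$ for $m\leq2p_s-1$, and $(2p_s-1+m^2)/(4w_+)$ otherwise. The least relative entropy of entanglement, in natural units, is
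\begin{equation}
\label{eq:I}
\fl\qquad
I(p_s,m)=p_s\ln\frac{2p_s}{1-m^2}+w_+\ln\frac{4w_+}{(1+m)^2}+w_-\ln\frac{4w_-}{(1-m)^2}.
\end{equation}
This is the relative entropy between $\hat\omega(p_s,m)$ and the separable state $\hat\omega((1-m^2)/2,m)$. Optimality of that choice follows from the two-qubit results of Ref.~\cite{MI}, and also from Sec.~\ref{sec:many} with $N=1$ and $d=2$.

\section{Concurrence with staggered magnetisation \label{sec:staggered}}

Because the reduction preserves $n_A-n_B$, it also proves Eq.~(\ref{eq:stag}). The left-hand side of Eq.~(\ref{eq:keepdelta}) equals $2\,\mathrm{Re}\bra{s_0}\hat\tau\ket{t_0}$, so positivity of $\hat\tau$ requires $(n_A-n_B)^2\leq4p_sa$. Thus $a\geq a_0$, where we put $a_0=0$ if $p_s=0$. Since $\hat\tau$ has magnetisation at least $\mu$, we have $1-p_s-a\geq\mu$, and Eqs.~(\ref{eq:spunC}) and (\ref{eq:reduction}) give
\begin{equation}
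\mathcal{C}(\hat\rho)\geq|p_s-a|-\sqrt{(1-p_s-a)^2-\mu^2}.
\end{equation}
As $a$ grows, the square root falls at a rate of at least one. The right-hand side is therefore smallest at $a=a_0$, which is Eq.~(\ref{eq:stag}). For given $p_s$, $n_A$ and $n_B$ with $n_A+n_B\geq1$, the positive part of this bound is attained by the spun state with $a=a_0$, $u_+-u_-=\mu$ and $\bra{s_0}\hat\tau\ket{t_0}=(n_A-n_B)/2$.

For qubits we can use all of the one-body data. Given Bloch vectors $\bvec{v}_A$ and $\bvec{v}_B$, define the uniform and staggered magnetisations $\bvec{m}=(\bvec{v}_A+\bvec{v}_B)/2$ and $\bvec\delta=(\bvec{v}_A-\bvec{v}_B)/2$. Let $\mathcal{B}$ be the set of $\xi\geq0$ such that
\begin{equation}
\label{eq:B}
\frac{(\bvec{m}\cdot\bvec{e})^2}{\xi}+\frac{(\bvec\delta\cdot\bvec{e})^2}{2p_s}\leq2-2p_s-\xi
\quad\mbox{for all unit vectors }\bvec{e}.
\end{equation}
A fraction with zero denominator is read as zero if its numerator vanishes, and as $+\infty$ otherwise. Equation~(\ref{eq:B}) defines a closed convex set in the variables $(\xi,p_s,\bvec{m},\bvec\delta)$, so $\mathcal{B}$ is either empty or an interval $[\xi_-,\xi_+]$. We claim that the data are physical exactly when $\mathcal{B}$ is not empty, and that then
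\begin{equation}
\label{eq:exact}
\fl\qquad
\min\mathcal{C}=\min_{\xi\in\mathcal{B}}|2p_s-1+\xi|=\max\left[2p_s-1+\xi_-,\ 1-2p_s-\xi_+,\ 0\right].
\end{equation}

For the lower bound we use a form of the magic basis \cite{HW}. Up to a phase, any pure state is
\begin{equation}
\ket\psi=\left[c+(\bvec{x}+i\bvec{y})\cdot\hat{\bvec\sigma}^A\right]\ket{s_0}=\left[c-(\bvec{x}+i\bvec{y})\cdot\hat{\bvec\sigma}^B\right]\ket{s_0},
\end{equation}
where $\hat{\bvec\sigma}^{A,B}$ are the Pauli operators, $\bvec{x}$ and $\bvec{y}$ are real, $c\geq0$, and $c^2+x^2+y^2=1$. Each marginal is half the product of the corresponding bracket with its adjoint, and the concurrence is the modulus of the determinant of either bracket. This gives
\begin{equation}
\label{eq:pure}
\fl\qquad
p_s=c^2,\quad\bvec\delta=2c\,\bvec{x},\quad\bvec{m}=2\,\bvec{x}\times\bvec{y},\quad
\mathcal{C}=|c^2-x^2+y^2-2i\,\bvec{x}\cdot\bvec{y}|.
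\end{equation}
Put $\xi=2y^2$. Keeping only the real part in the last expression gives $\mathcal{C}\geq|2p_s-1+\xi|$. The vectors $\bvec{m}$ and $\bvec\delta$ are orthogonal, and both $m^2/\xi$ and $\delta^2/(2p_s)$ are at most $2x^2=2-2p_s-\xi$. Hence Eq.~(\ref{eq:B}) holds. For a mixed state, average $\xi$ over a decomposition that attains its concurrence. By convexity the average $\bar\xi$ lies in $\mathcal{B}$, and $\mathcal{C}\geq|2p_s-1+\bar\xi|$.

Conversely, take $\xi\in\mathcal{B}$ and let $\kappa=(2-2p_s-\xi)^{1/2}$. For orthonormal vectors $\bvec{f}_1$ and $\bvec{f}_2$, consider the pure state with
\begin{equation}
c=\sqrt{p_s},\qquad\bvec{x}=\frac{\kappa}{\sqrt2}\,\bvec{f}_1,\qquad\bvec{y}=\sqrt{\frac\xi2}\;\bvec{f}_2\times\bvec{f}_1.
\end{equation}
By Eq.~(\ref{eq:pure}) it has singlet fraction $p_s$, concurrence $|2p_s-1+\xi|$, staggered magnetisation $\kappa\sqrt{2p_s}\,\bvec{f}_1$ and uniform magnetisation $\kappa\sqrt\xi\,\bvec{f}_2$. Now form the $3\times2$ matrix whose columns are $\bvec\delta/(\kappa\sqrt{2p_s})$ and $\bvec{m}/(\kappa\sqrt\xi)$. If a denominator vanishes then so does the numerator, and we set that column to zero. Equation~(\ref{eq:B}) says that the singular values of this matrix are at most one. Writing each as an average of $+1$ and $-1$ expresses the matrix as a mixture of four matrices with orthonormal columns $(\bvec{f}_1,\bvec{f}_2)$. The same mixture of the corresponding pure states has the required $p_s$, $\bvec{m}$ and $\bvec\delta$, and has concurrence at most $|2p_s-1+\xi|$. This proves Eq.~(\ref{eq:exact}). Applying $\varphi$ gives the minimum of every roof measure.

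For $m,p_s>0$, the largest eigenvalue of the quadratic form in Eq.~(\ref{eq:B}) equals $\kappa^2$ at the ends of $\mathcal{B}$. Thus $\xi_\pm$ are roots of an explicit cubic in $\xi$,
\begin{equation}
\label{eq:cubic}
(\xi\kappa^2-m^2)(2p_s\kappa^2-\delta^2)=(\bvec{m}\cdot\bvec\delta)^2.
\end{equation}
For $\bvec\delta=0$ we find $\xi_\pm=1-p_s\pm\sqrt{(1-p_s)^2-m^2}$ and recover Eq.~(\ref{eq:C0}). If $\bvec{m}\cdot\bvec\delta\neq0$, that is if $v_A\neq v_B$, taking $\bvec{e}$ along $\bvec{m}$ shows that $\xi_-$ is strictly larger than this. Equation~(\ref{eq:exact}) then strictly improves Eq.~(\ref{eq:C0}) whenever $p_s\geq(1-m^2)/2$. For example, at $p_s=1/2$, $v_A=0.8$ and $v_B=0$, the certified concurrence rises from $0.20$ to $0.29$. Setting $\xi=1-2p_s$ in Eq.~(\ref{eq:cubic}) gives the ends of the separable range,
\begin{equation}
4p_s=1-\bvec{v}_A\cdot\bvec{v}_B\pm\sqrt{(1-v_A^2)(1-v_B^2)}.
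\end{equation}
The lower end is the fidelity threshold of Ref.~\cite{TP}, and the upper end is its image under time reversal of one spin. Equation~(\ref{eq:exact}) gives the amount of entanglement beyond both.

\section{Entanglement of many pairs \label{sec:many}}

A bound for one pair need not add up over an ensemble, because $E_R$ can be strictly subadditive \cite{VW}. We therefore treat the whole ensemble directly. Let $\hat R$ be any state of $N$ pairs, and let $E_R(\hat R)$ refer to the cut between all $A$ spins and all $B$ spins. Let $p_s$ and $m$ be those of the two-body state averaged over the $N$ pairs, and assume $p_s>(1-m^2)/2$. Define
\begin{equation}
\fl\qquad
r=\frac{1-m}{1+m},\qquad f=\frac{2p_s}{1-m^2}-1,\qquad h_*=\min\left[f,\,\frac{2r}{r^2+d-1}\right].
\end{equation}
Equation~(\ref{eq:physical}) gives $0<f\leq r\leq1$. We will show that
\begin{eqnarray}
E_R(\hat R)\geq NJ(h_*)>0, \label{eq:many}\\
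J(h)=p_s\ln(1+h)+w_+\ln(1-hr)+w_-\ln(1-h/r),
\end{eqnarray}
where terms of zero weight are omitted. The partial-transpose step below is the one used by Rains \cite{Rains} to prove additivity on identical copies (see also Refs.~\cite{MI,Audenaert}). We combine it with an operator inequality that involves only the two measured quantities.

Take $\ket0$ to be the leading eigenvector of the averaged $\hat\gamma$, and let $0<h<h_*$. Consider
\begin{equation}
\hat L=\hat I-h\,r^{\hat M}\hat V=\hat I-h\sum_{i,j}b_ib_j\ket{ij}\bra{ji},
\end{equation}
with $b_0=\sqrt r$ and $b_j=1/\sqrt r$ for $j\geq1$. This operator is positive definite because $h<r$. Its partial transpose is $\hat L^\Gamma=\hat I-h\proj{b}$, where $\ket{b}=\sum_ib_i\ket{ii}$. Since $h\braket{b|b}=h(r^2+d-1)/r\leq2$, the norm of $\hat L^\Gamma$ is at most one. For any $\hat\sigma$ that is separable across the cut, $\hat\sigma^\Gamma$ is a state, so
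\begin{equation}
\label{eq:rains}
\Tr[\hat\sigma\hat L^{\otimes N}]=\Tr[\hat\sigma^\Gamma(\hat L^\Gamma)^{\otimes N}]\leq1.
\end{equation}

Next, we claim that $\ln\hat L\geq\hat K$, where
\begin{equation}
\fl\qquad
\hat K=\ln(1+h)\,\hat\Pi_-+\ln(1-hr)\,\frac{\hat\Pi_++\hat M}{2}+\ln(1-h/r)\,\frac{\hat\Pi_+-\hat M}{2}.
\end{equation}
Both sides are functions of the commuting pair $(\hat V,\hat M)$, which has at most five joint eigenvalues. On $(1,1)$, $(1,-1)$ and $(-1,0)$ the two sides are equal. On $(1,0)$ the claim is $(1-h)^2\geq(1-hr)(1-h/r)$, which holds because $r+1/r\geq2$. On $(-1,-1)$ it is
\begin{equation}
1+\frac hr\geq(1+h)\sqrt{\frac{1-h/r}{1-hr}},
\end{equation}
which holds because $r\leq1$. The mean of $\hat K$ over the pairs is $J(h)$. Indeed, if $m>0$ the mean of $\hat M$ is $m$, and if $m=0$ then $r=1$ and $\hat M$ drops out.

Finally, measure $\hat R$ and $\hat\sigma$ in an eigenbasis of $\hat L^{\otimes N}$. Call the outcome probabilities $R_i$ and $\sigma_i$, and the eigenvalues $L_i$. Monotonicity of the relative entropy $S$ and Jensen's inequality give
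\begin{equation}
\fl\qquad
S(\hat R\|\hat\sigma)\geq\sum_iR_i\ln\frac{R_i}{\sigma_i}\geq\sum_iR_i\ln L_i-\ln\sum_i\sigma_iL_i\geq NJ(h).
\end{equation}
Letting $h\to h_*$ proves the first inequality in Eq.~(\ref{eq:many}). For the second, note that $w_\pm=(1\pm m)^2(1-fr^{\pm1})/4$. It follows that $J(0)=0$, that $J(f)=I(p_s,m)$, and that for $0\leq h<f$
\begin{equation}
J'(h)=\frac{1-m^2}{4}\left[2\,\frac{1+f}{1+h}-\frac{1-fr}{1-hr}-\frac{1-f/r}{1-h/r}\right]>0.
\end{equation}

When $h_*=f$, the bound is attained by $N$ copies of the optimal state of Sec.~\ref{sec:proof}, since $E_R$ is subadditive. Thus
\begin{equation}
\label{eq:manyexact}
\min E_R(\hat R)=N\,I(p_s,m)\qquad\mbox{whenever}\qquad f\leq\frac{2r}{r^2+d-1}.
\end{equation}
For qubits this condition always holds, because $f\leq r\leq2r/(r^2+1)$. For $m=0$ it becomes $p_s\leq1/2+1/d$, the range of additivity found for Werner states in Ref.~\cite{Audenaert}. Some restriction is necessary for $d>2$, since two copies of the antisymmetric Werner state have $E_R<2\ln2$ \cite{VW}. We do not claim that Eq.~(\ref{eq:many}) is optimal outside the stated range.

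\section{Discussion \label{sec:discussion}}

We consider three uses of these bounds: imbalanced multicomponent gases, antiferromagnets on bipartite lattices, and certification from a single run.

For two particles, the $su(d)$ variance inequality of Ref.~\cite{Vit11} uses the same data as Eq.~(\ref{eq:threshold}), and says that separable states have $p_s\leq1-\Tr\hat\gamma^2$. For $\gamma_0>1/2$ the exact threshold is $1-\gamma_0^2-(1-\gamma_0)^2$, which is strictly lower once three levels are occupied. Take a six-component gas with $\gamma_0=3/4$ and equal minority populations. The Werner threshold is $0.5$, which cannot be exceeded, and the variance threshold is $0.425$. The exact threshold is $0.375$. A measured $p_s=0.42$ satisfies both earlier conditions, yet it implies $\mathcal{C}>0.12$. Equation~(\ref{eq:main}) also shows what these data cannot do. Resolving the mean minority populations never improves the bound, and $p_s$ and $\hat\gamma$ never certify a Schmidt number above two. The negativity lies outside both of our classes and has no such dimension-independent minimum, since for Werner states it falls as $1/d$.

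On a regular bipartite lattice with the same marginal $\hat\gamma$ on every site, the least energy of a fully separable state equals the two-body separable minimum on each bond \cite{TP}. For the SU($d$) antiferromagnet $\sum_{\langle ij\rangle}\hat V_{ij}$, Eq.~(\ref{eq:threshold}) and the state that attains it show that this minimum is exactly $m^2$ per bond. Lower energies can be converted into an amount of entanglement. By K\"onig's theorem, the bonds of such a lattice split into perfect matchings. The inequality $E_R\geq\sum\langle\hat K\rangle$ of Sec.~\ref{sec:many} holds for the sum over each matching, so Eq.~(\ref{eq:many}) holds with $p_s$ averaged over all bonds. It then bounds the entanglement between the two sublattices. The same number bounds the entanglement cost, which is the regularised entanglement of formation \cite{HHT}. This is because the entanglement of formation is at least $E_R$ \cite{VP}, and copies of $\hat R$ have the same $p_s$ and $m$.

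The sum of $\hat K$ over the pairs depends only on the number of antisymmetric pairs and the total population of one level, and these two counts commute. Suppose that $\ket0$, $r$ and $h$ are chosen before the measurement. By Eq.~(\ref{eq:rains}) and Markov's inequality, a separable ensemble gives a value of at least $s$ for this sum with probability at most $e^{-s}$. One joint measurement of the two counts can therefore exclude separability with an error probability exponentially small in $N$, with no assumption that the pairs are independent.

In conclusion, the singlet fraction and the largest population fix the least entanglement of a pair in every dimension, through the single state in Eq.~(\ref{eq:omega}). For spin one-half we have also found the exact concurrence bound given both marginals, and the exact relative-entropy bound for a whole ensemble. For $d>2$, we leave open the exact minimum for two different marginals, and the exact many-body rate beyond the range of Eq.~(\ref{eq:manyexact}).

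\end{document}
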